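# HAMILTONIAN STRUCTURES OF ARITHMETIC PAINLEVÉ VI EQUATIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. *Buium and Manin wrote Painlevé VI with $p$-adic time in two forms, $\psi=r$ and $\psi=\phi(r)$, and found a Hamiltonian structure for the second. We prove that this structure is unique, and that the first form has none unless its four parameters vanish. For elliptic curves with ordinary reduction we find all Hamiltonian equations $\psi=r_0+\phi(r_1)$ with arbitrary $p$-adic functions $r_0,r_1$. We show that the resulting criterion fails for every curve with supersingular reduction.*

## Introduction and brief summary

Let $\psi$ be the differential character of order two of a $p$-adic elliptic curve $E$, and let $r$ be a function on an open part of $E$. The main result of [BuMa13], Proposition 4.4, says that the equation $\psi=\phi(r)$ is Hamiltonian with respect to an explicit symplectic form $\eta$. The literal translation of Painlevé VI, however, is $\psi=r$, and Buium and Manin observe that their argument does not apply to it. The survey [Bu18] restates their result and records the twist by $\phi$ as a discrepancy with the classical theory. To our knowledge it has remained undecided whether another symplectic form would serve for $\psi=r$, and whether $\eta$ is the only choice for $\psi=\phi(r)$.

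Theorem 1.4 answers both questions: for Painlevé VI the twist is forced, and $\eta$ is unique up to a constant. When $E$ has ordinary reduction we obtain a full converse to the theorem of Buium and Manin: the equation $\psi=r_0+\phi(r_1)$ is Hamiltonian only if $r_0$ is constant. When $E$ has supersingular reduction, this converse is false for $p$-adic functions $r_0$. For algebraic $r_0$ we then prove it under a condition on the poles; the remaining case is described in 6.6.

Sec. 1 contains the definitions and the theorem. In sec. 2 we replace the equation by an endomorphism of the first jet space. Sec. 3 treats supersingular reduction by congruences. Sec. 4–6 treat ordinary reduction by means of a non-linear Galois monodromy.

This monodromy is modelled on Katz's description of unit root crystals ([Ka73], sec. 4.1). We study it using the Amice transform of measures (cf. [ST01]) and the logarithm of an automorphism close to the identity (cf. [Po14]). For the classical equation, non-linear monodromy was used to exclude invariant structures in [CaLo09].

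## 1. Arithmetic Painlevé VI: background and main theorem

**1.1. Jet spaces.** We follow [Bu05] and [BuMa13]. Let $p\ge5$, $k=\overline{\mathbf F}_p$, $R=W(k)$ and $K=R[1/p]$. Let $\phi$ be the Frobenius and $\delta$ the associated $p$-derivation. For $c\in R^\times$, the map $\phi-c:R\to R$ is surjective and its kernel contains a unit. A bar denotes reduction mod $p$, and angle brackets after a ring denote restricted power series.

Throughout, $E/R$ is an elliptic curve admitting no lift of Frobenius, $\omega$ is an invertible $1$-form on it, and $\partial$ is the dual derivation. Let $Y\subset E$ be an affine open set with non-empty closed fibre and with an étale coordinate $T$. Put
$$A=\mathcal O(Y)^{\wedge},\qquad B=\mathcal O(J^1(Y))=A\langle T'\rangle ,$$
so that $\mathcal O(J^2(Y))=B\langle T''\rangle$. The forms $\omega^{(i)}=p^{-i}(\phi^i)^*\omega$, $0\le i\le n$, are a basis of $\Omega_{J^n(Y)}$. The canonical character $\psi\in\mathcal O(J^2(E))$ satisfies
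$$d\psi=p\,\omega^{(2)}+\lambda_1\omega^{(1)}+\lambda_0\omega^{(0)},\qquad \lambda_1\in R,\quad\lambda_0\in R^\times \tag{1.1}$$
([Bu05], Chapter 7; [BuMa13], (3.5) and the proof of 4.4).

**1.2. The equations.** We consider
$$f=\psi-\rho,\qquad \rho=r_0+\phi(r_1),\qquad r_0,r_1\in A .$$
Suppose that $E$ is given by $y^2=4(x-e_1)(x-e_2)(x-e_3)$ with $\sum e_i=0$, and that $\omega=dx/y$. Let $P_0=0,P_1,P_2,P_3$ be the points of $E[2]$, let $s_j$ be the shift by $P_j$, and let $Y$ avoid $E[2]$. The two versions of Painlevé VI are $\psi=r$ and $\psi=\phi(r)$, where
$$r=\sum_{j=0}^3\alpha_j\,s_j^*(y),\qquad \alpha_j\in R. \tag{1.2}$$

Let $Z\subset J^2(Y)$ be defined by $f$, and put $\Omega'_Z=\Omega_{J^2(Y)}/(f\Omega_{J^2(Y)},df)$. One says that $f$ defines a *generalised canonical $\delta$-flow* if $\mathcal O(Z)\otimes_B\Omega_{J^1(Y)}\to\Omega'_Z$ is injective, with cokernel killed by a power of $p$. The *symplectic forms* on $J^1(Y)$ are the forms $h\eta$, where $\eta=\omega^{(0)}\wedge\omega^{(1)}$ and $h\in B^\times$.

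**1.3. Definition.** *a) ([BuMa13], 4.3.) Such an $f$ is Hamiltonian with respect to $h\eta$ if $\phi^*(h\eta)=\mu\,h\eta$ in $\wedge^2\Omega'_Z$ for some $\mu\in pR$. We call $f$ Hamiltonian if this holds for some $h\in B^\times$.*

*b) A conservation law of $f$ is a function $b\in B$ such that $\phi(b)=b$ on $Z$.*

**1.4. Theorem.** *For all $r_0,r_1\in A$, the function $f=\psi-r_0-\phi(r_1)$ defines a generalised canonical $\delta$-flow, with the following properties.*

*1) Its only conservation laws are the elements of $\mathbf Z_p$. Up to a factor in $R^\times$, it is Hamiltonian with respect to at most one symplectic form. If $r_0\in R$, then $\eta$ is such a form.*

*2) If $E$ has ordinary reduction, then $f$ is Hamiltonian if and only if $r_0\in R$.*

*3) If $E$ has supersingular reduction, then for every $r_1$ there is $r_0\in A\setminus R$ for which $f$ is Hamiltonian. However, $f$ is not Hamiltonian if $r_0=c+p^mr$, where $c\in R$, $m\geq 0$, $r\in A$, and $\bar r$ has some pole of order at most $p-3$.*

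*4) Let $r_0$ be of the form (1.2). Then, for either type of reduction, $f$ is Hamiltonian if and only if $\alpha_0=\dots=\alpha_3=0$.*

The last sentence of 1) is due to Buium and Manin. Since $Y$ is arbitrary, shrinking it produces no further Hamiltonian structures in 2) and 4).

## 2. The flow as an endomorphism of $J^1(Y)$

**2.1. A coordinate.** Let $\phi_0$ be the lift of Frobenius on $A$ with $\phi_0(T)=T^p$, and define $\kappa\in A$ by $\phi_0^*\omega=p\kappa\omega$. The substitution $\iota:T',T''\mapsto0$ satisfies $\iota\phi=\phi_0\iota$ on $B$. Put $g=\iota(\psi)\in A$. As in the proof of [BuMa13], 4.4, put
$$u=\sum_{i\ge1}\frac{p^{i-1}}{i!}\,\phi_0\Big(\Big(\frac d{dT}\Big)^{i-1}\frac{\omega}{dT}\Big)(T')^i,\qquad\text{so that}\qquad du=\omega^{(1)}-\kappa\omega^{(0)} .$$
Modulo $p$, the function $u$ is a unit of $\bar A$ times $T'$, and $\delta u$ is of degree one in $T''$ with invertible leading coefficient. Hence $B=A\langle u\rangle$ and $\mathcal O(J^2(Y))=B\langle\delta u\rangle$.

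For $b\in B$, the derivative $\partial_ub$ is the coefficient of $\omega^{(1)}$ in $db$. So for $\gamma\in A$ we have $\partial_u\phi(\gamma)=p\,\phi(\partial\gamma)$, and therefore
$$\phi(\gamma)=\sum_{n\ge0}\phi_0(\partial^n\gamma)\frac{(pu)^n}{n!}. \tag{2.1}$$

**2.2. Lemma.** *(i) We have $\psi=\phi(u)+\lambda_1u+g+\Sigma$, where*
$$\Sigma=\sum_{n\ge0}\phi_0(\partial^n\kappa)\frac{(pu)^{n+1}}{(n+1)!}\in pB .$$

*(ii) If $E$ has supersingular reduction, then $\bar\lambda_1=0$ and $\partial\bar g=\bar\lambda_0$.*

*(iii) If $\gamma\in A$ and $\partial\gamma\in R$, then $\gamma\in R$.*

**Proof.** (i) By (1.1),
$$d(\psi-\phi(u))=(\lambda_1+p\phi(\kappa))\,\omega^{(1)}+\lambda_0\omega^{(0)} .$$
Thus $\psi-\phi(u)$ lies in $B$. Its value at $u=0$ is $g$, and its $u$-derivative is $\lambda_1+p\phi(\kappa)$. Now integrate using (2.1).

(ii) Applying $\iota$ to the last display, we get
$$dg=\big(p\kappa\phi_0(\kappa)+\lambda_1\kappa+\lambda_0\big)\,\omega. \tag{2.2}$$
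The Cartier operator $C$ kills $d\bar g$. It sends $\bar\kappa\bar\omega=(\bar\omega/dT)^pT^{p-1}dT$ to $\bar\omega$. Hence $\bar\lambda_1^{1/p}\bar\omega+\bar\lambda_0^{1/p}C\bar\omega=0$. In the supersingular case $C\bar\omega=0$, and both claims follow.

(iii) Expanded at an $R$-point of $Y$, the function $\gamma$ is a constant plus $\partial\gamma$ times the formal logarithm of $E$. This logarithm has infinitely many zeros in the open unit disc, so its coefficients are unbounded. Hence $\partial\gamma=0$ and $\gamma$ is constant. ∎

**2.3. Proposition.** *The function $f$ defines a generalised canonical $\delta$-flow, and $B\to\mathcal O(Z)$ is injective. The map $\phi:B\to\mathcal O(Z)$ takes values in $B$. The resulting endomorphism $\Phi$ of $B$ is given by*
$$\Phi|_A=\phi,\qquad \Phi(u)=\rho-\lambda_1u-g-\Sigma. \tag{2.3}$$
*Put $a=\lambda_0-\partial r_0$. Then $f$ is Hamiltonian with respect to $h\eta$ if and only if*
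$$p\,a\,\Phi(h)=\mu h\quad\text{in } B \tag{2.4}$$
*for some $\mu\in pR$. In this case $\mu\ne0$.*

**Proof.** By 2.2(i), $f=p\,\delta u+f_1$, where $f_1\in B$ and $\bar f_1$ is monic of degree $p$ in $u$. In particular $\bar f\neq 0$, so $\mathcal O(Z)$ has no $p$-torsion. The first claim now follows from
$$df=p\,\omega^{(2)}+(\lambda_1-p\phi(\partial r_1))\,\omega^{(1)}+a\,\omega^{(0)} .$$

Choose an $R$-point of $J^1(Y)$ at which $\bar f_1$ vanishes, and let $(T_0,u_0)$ be its coordinates. Expand at this point and substitute $T=T_0+pz_1$, $u=u_0+pz_2$. This gives an injection $B\to R\langle z_1,z_2\rangle$ which sends $f_1$ to a multiple of $p$. It therefore factors through $\mathcal O(Z)$, so $B\to\mathcal O(Z)$ is injective.

The endomorphism (2.3) agrees with $\phi$ modulo $f$ on $A$ and on $u$, hence on all of $B$.

In $\wedge^2\Omega'_Z$ we have $\phi^*\eta=p\,\omega^{(1)}\wedge p\,\omega^{(2)}=pa\eta$. After inverting $p$, the form $\eta$ is a basis of this module. This gives (2.4). Finally $a\ne0$ by 2.2(iii), so $\mu\neq0$. ∎

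The map $\Phi$ is an integral version of the operator $\phi_f$, which is defined on $K[[T,T']]$ in the proof of [BuMa13], 4.4. It is not a lift of Frobenius.

**2.4. Corollary.** *Assertion 1) of Theorem 1.4 follows from the equality $B^\Phi=\mathbf Z_p$.*

**Proof.** The conservation laws are the elements of $B^\Phi$. Suppose that $h_1,h_2$ satisfy (2.4), possibly with different $\mu$. Then $\Phi(h_1/h_2)=c\,h_1/h_2$ with $c\in R^\times$. After multiplying $h_1$ by a unit of $R$ we may assume $c=1$, so $h_1/h_2$ is constant. If $r_0\in R$, then $h=1$ satisfies (2.4). ∎

## 3. Supersingular reduction

In this section $E$ has supersingular reduction.

**3.1. Invariants.** By (2.3) and 2.2(ii), $\Phi$ maps $\bar B$ into $\bar A$. On $\bar A$ it is the $p$-th power map. So for $b\in\bar B$,
$$\Phi(b)-b\in\bar A\quad\Longrightarrow\quad b\in\bar A\ \text{ and }\ \Phi(b)-b=b^p-b. \tag{3.1}$$
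In particular $\bar B^\Phi=\mathbf F_p$. By induction on $m$, any $b\in B$ with $\Phi(b)\equiv b\bmod p^m$ lies in $\mathbf Z_p+p^mB$. Hence $B^\Phi=\mathbf Z_p$.

**3.2. Proposition.** *Let $r_0=c+p^mr$ with $c\in R$, $r\in A$, and let $\partial\bar r$ have a pole of order $n$. If $f$ is Hamiltonian, then $p-1$ divides $n$ when $m=0$, and $p$ divides $n$ when $m\ge1$.*

**Proof.** In both cases $\bar a\ne0$, so $\mu/p$ is a unit in (2.4). Also $\bar h\in\bar A[u]^\times=\bar A^\times$. If $m=0$, then $\bar a=\bar\lambda_0-\partial\bar r$ is a constant multiple of $\bar h^{1-p}$, and the claim follows.

If $m\ge1$, rescale $h$ so that $(1-p^m\partial r/\lambda_0)\Phi(h)=h$. By 3.1, after a further rescaling by a unit of $\mathbf Z_p$ we have $h=1+p^mb$. Then (3.1) gives $\partial\bar r/\bar\lambda_0=\bar b^p-\bar b$ with $\bar b\in\bar A$. All poles of such a function have order divisible by $p$. ∎

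If $\bar r$ has a pole of order $d\le p-3$, then $\partial\bar r$ has a pole of order $d+1\le p-2$. This proves the second sentence of 1.4(3).

**3.3. Painlevé VI.** Let $r_0\neq0$ be of the form (1.2). We can apply 3.2 with $n=4$, and only the case $p=5$, $m=0$ remains. Assume that $f$ is Hamiltonian in this case, and work over $k$.

A supersingular curve in characteristic $5$ has the form $y^2=4x^3+\text{const}$. So $e_1e_2e_3\ne0$ and $\partial y=x^2$. Put $x_j=s_j^*(x)$. The proof of 3.2 gives a rational function $\gamma$ with
$$\gamma^4=\lambda_0-\sum_j\alpha_jx_j^2. \tag{3.2}$$
The poles of $\gamma$ are simple. They are the points $P_j$ with $j\in J=\{j:\alpha_j\ne0\}$, and $J\ne\emptyset$. Since $\gamma^4$ is even, $\gamma$ is even or odd, and its simple poles force it to be odd. Hence $\gamma$ is a linear combination of the three functions $y/(x-e_i)$. From $\partial\big(y/(x-e_i)\big)=2(x_0-x_i)$ we obtain
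$$\partial\gamma=\sum_{j\in J}c_jx_j,\qquad c_j\ne0,\qquad \sum_{j\in J} c_j=0 .$$

At $P_j$ use the parameter $z=s_j^*(-2x/y)$. Then $x_j=z^{-2}+O(z^2)$ and $\omega=(1+O(z^4))dz$. For $j\in J$ it follows that
$$\gamma=-c_jz^{-1}+d_jz+O(z^3),\qquad d_j=\sum_{i\in J,\ i\ne j}x(P_i+P_j)\,c_i .$$
The right hand side of (3.2) has no term in $z^{-2}$, so all $d_j$ vanish.

The case $|J|=1$ contradicts $\sum c_j=0$. For $|J|=2$ the system $d_j=0$ has determinant $-e_i^2$ for some $i$, and for $|J|=3$ it has determinant $2e_1e_2e_3$. For $|J|=4$ its matrix is diagonalised by the characters of $E[2]$, and its eigenvalues on the hyperplane $\sum c_j=0$ are $2e_1,2e_2,2e_3$. In each case all $c_j$ vanish, a contradiction. This proves 1.4(4) for supersingular reduction.

**3.4. Proposition.** *For every $r_1\in A$ there is a non-constant $r_0\in pA$ such that $f$ is Hamiltonian.*

**Proof.** For $r_0\in pA$ and $h\in1+pB$ put
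$$\mathcal D(r_0,h)=(1-\partial r_0/\lambda_0)\,\Phi(h)-h .$$
Here $\Phi$ depends on $r_0$, but its reduction does not. A change of $r_0$ by a multiple of $p^n$ changes $\Phi(h)$ by a multiple of $p^{n+1}$.

Start with $(r_0,h)=(pg^2,1)$. Suppose that $\mathcal D(r_0,h)=p^nb$ with $n\ge1$. Choose $b_1\in A$ with $\bar b_1=\Phi(\bar b)$. Since $\partial\bar g=\bar\lambda_0$, we have modulo $p^{n+1}$
$$\mathcal D\big(r_0+p^ngb_1^p,\ h+p^n(b+b_1)\big)\equiv p^n\big(b-b_1^p+(b_1+b_1^p)-(b+b_1)\big)=0 .$$
Iterating, we obtain in the limit a solution of $\mathcal D=0$, that is, of (2.4) with $\mu=p\lambda_0$. It satisfies $\partial^2(r_0/p)\equiv2\lambda_0^2\bmod p$, so $r_0\notin R$. ∎

This completes the proof of Theorem 1.4 for supersingular reduction.

## 4. Ordinary reduction: a ring of measures

From now on $E$ has ordinary reduction.

**4.1. Normalisation.** The formal group of $E$ is isomorphic over $R$ to $\widehat{\mathbf G}_m$. Let $t$ be a multiplicative coordinate on it. Replacing $(\omega,\psi,f)$ by $(c\omega,\phi^2(c)\psi,\phi^2(c)f)$ with $c\in R^\times$ changes neither $Z$ nor $\Phi$, and preserves the shape of (1.1) and of $f$. So we may assume that $\omega=dt/t$.

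By translation, $t$ becomes a coordinate at any $R$-point of $Y$. The expansion map $A\to R[[t-1]]$ extends to $\mathcal O(J^2(Y))$ compatibly with the Frobenius lift $t\mapsto t^p$. This extension sends each $\omega^{(i)}$ to $dt/t$. No non-zero multiple of $dt/t$ is exact in $R[[t-1]]$, so (1.1) gives
$$\lambda_1=-p-\lambda_0 .$$
Fix $\tau\in R^\times$ with $\phi(\tau)=\lambda_0\tau$.

Let $F$ be the function field of $E\otimes k$, let $\tilde F$ be a separable closure, and put $G=\operatorname{Gal}(\tilde F/F)$. Let $\tilde A$ be the completed strict henselisation of $A$ at $(p)$. It is a discrete valuation ring with residue field $\tilde F$. Put $\tilde B=\tilde A\langle u\rangle$. The rings $\tilde A$ and $\tilde B$, with their $G$-actions, do not depend on $(Y,T)$.

The maps $\partial$ and $\phi_0$ extend uniquely to $\tilde A$. Formula (2.1) gives the unique extension $\phi:\tilde A\to\tilde B$ that is congruent to the $p$-th power map. So $\Phi$ extends to $\tilde B$, and it commutes with $G$.

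Translation by the formal group gives a homomorphism
$$A\to A[[t-1]],\qquad \gamma\mapsto\sum_{n\ge0}\partial_n(\gamma)(t-1)^n,\qquad \partial_n:=\binom{\partial}{n}.$$
By étaleness it extends to $\tilde A$. Hence the operators $\partial_n$ preserve $\tilde A$.

**4.2. Lemma.** *There is $\psi_1\in u+\tilde A$ with $\Phi(\psi_1)=\lambda_0\psi_1+\rho$. For $\sigma\in G$ we have $\sigma\psi_1=\psi_1+\tau\chi(\sigma)$, where $\chi:G\to\mathbf Z_p$ is a non-zero homomorphism vanishing on the inertia groups of all points of $E(k)$.*

**Proof.** Solve $\phi_0(H)-\lambda_0H=g$ by successive approximation. Each step is an Artin–Schreier equation. So there is a solution $H\in\tilde A$ whose reduction modulo any $p^n$ lies in a finite étale $A/p^n$-algebra. Two solutions differ by an element of $\tau\mathbf Z_p$. Put $\psi_1=u+H$. This defines $\chi$ and shows that it is unramified over $Y$.

By (2.2), $dg=(\phi_0^*-\lambda_0)\big((\kappa-1)\omega\big)$. On $1$-forms $\phi_0^*$ is divisible by $p$, so $\phi_0^*-\lambda_0$ is injective. Hence $\partial H=\kappa-1$. Now (2.1) gives $\phi(H)=\phi_0(H)+\Sigma-pu$. Adding (2.3), we get $\Phi(\psi_1)=\lambda_0\psi_1+\rho$.

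Let $\Phi_0$ denote $\Phi$ in the case $\rho=0$. The conditions $\partial_u\psi_1=1$ and $\Phi_0\psi_1=\lambda_0\psi_1$ determine $\psi_1\in\tilde B$ modulo $\tau\mathbf Z_p$, and they do not depend on $(Y,T)$. So the same $\psi_1$ serves for all charts, and $\chi$ is everywhere unramified.

If $\chi=0$, then $H\in A$ in every chart. The equation $\psi_1=0$ then defines a section of $J^1(E)\to J^0(E)$, that is, a lift of Frobenius on $E$. This was excluded. ∎

**4.3. Normal form.** Put $G_0=\ker\chi$, and $v=(\psi_1-r_1)/\tau+v_0$ with $v_0\in R$. Then $\tilde B=\tilde A\langle v\rangle$, and
$$\sigma v=v+\chi(\sigma),\qquad \Phi(v)=v+w,\qquad w:=\frac{r_0}{\phi(\tau)}+\frac{r_1}{\tau}+\phi(v_0)-v_0\in A. \tag{4.1}$$
We choose $v_0$ so that either $w=0$, or $w=p^mw_1$ with $w_1\in A$ and $\bar w_1\notin k$.

For $\gamma\in\tilde A$ let $\phi_1(\gamma)$ be the value of $\phi(\gamma)$ at $v=0$. Then $\phi_1$ is a lift of Frobenius on $\tilde A$. Since $\partial_v\phi(\gamma)=p\tau\phi(\partial\gamma)$, Taylor's formula gives
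$$\Phi(\gamma)=\sum_{n\ge0}\phi_1(\partial_n\gamma)\,\big(\exp(p\tau v)-1\big)^n. \tag{4.2}$$

**4.4. Measures.** Let $\Lambda\subset R$ be the closed additive subgroup generated by all $\phi^i(\tau)$, $i\in\mathbf Z$. Its image $\Lambda_j$ in $R/p^j$ is finite, because $\tau\bmod p^j$ is a Witt vector over a finite field. So $\Lambda$ is a torsion-free abelian pro-$p$ group, hence a product of copies of $\mathbf Z_p$. Moreover $\phi(\Lambda)=\Lambda$. Let
$$\mathcal M=\varprojlim_j\,(\tilde A/p^j)[\Lambda_j]$$
be the ring of $\tilde A$-valued measures on $\Lambda$. We write $[l]$ for the Dirac measure at $l$.

The ring $\mathcal M$ is $p$-adically complete and has no $p$-torsion. A measure is a unit if and only if its total mass is a unit. The quotient $M=\mathcal M/p\mathcal M=\tilde F[[\Lambda]]$ is a power series ring, possibly in infinitely many variables, so it is a domain.

The maps $[l]\mapsto\exp(plv)\bmod p^j$ define a ring homomorphism
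$$\mathcal M\to\tilde B,\qquad\beta\mapsto\int_\Lambda\exp(plv)\,d\beta(l). \tag{4.3}$$
Under it, multiplication of a measure by the function $pl$ corresponds to $\partial_v$. We denote this operator on $\mathcal M$ by $\partial_v$ as well.

**4.4.1. Lemma.** *(i) The only ideals of $\mathcal M[1/p]$ stable under $\partial_v$ are $0$ and the whole ring. In particular (4.3) is injective.*

*(ii) The subring $\mathcal M\subset\tilde B$ is stable under $G_0$ and $\Phi$. On $M$ the group $G_0$ acts coefficientwise, and*
$$\Phi(\gamma[l])=\sum_{n\ge0}(\partial_n\gamma)^p\,([\tau]-1)^n\,[\phi(l)],\qquad\gamma\in\tilde F. \tag{4.4}$$

**Proof.** (i) A non-zero ideal contains some $\beta\in\mathcal M\setminus p\mathcal M$. Then $\beta(U)$ is a unit for some compact open $U\subset\Lambda$. By [Kap50], a continuous $K$-valued function on a compact subset of $K$ is a uniform limit of polynomials. Choose a polynomial $Q$ over $K$ which on $\Lambda$ is congruent mod $p$ to the characteristic function of $U$. Then $Q(\partial_v/p)\beta$ lies in $\mathcal M$ and has unit mass, so it is a unit. This proves the first claim. The second follows by applying it to the kernel of (4.3) with $p$ inverted.

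(ii) The group $G_0$ fixes $v$ and $R$, so it acts on coefficients. The formula
$$\gamma[l]\mapsto\exp(p\phi(l)w)\sum_{n\ge0}\phi_1(\partial_n\gamma)([\tau]-1)^n[\phi(l)]$$
defines compatible endomorphisms of the rings $(\tilde A/p^j)[\Lambda_j]$, in which $[\tau]-1$ is nilpotent. By (4.1) and (4.2), their limit corresponds to $\Phi$. ∎

Modulo $p\tilde B$, a measure is congruent to its total mass. Reduction modulo $p\mathcal M$ retains much more information, and it is this reduction that we will use.

## 5. The equation $\Phi H-H=\gamma$ in characteristic $p$

**5.1. Solvability.** By (4.4), $\Phi$ restricts to an automorphism of $k[[\Lambda]]$. Denote its ring of invariants by $N$, and put $\mathcal N=\mathcal M^\Phi$.

**5.1.1. Lemma.** *We have $M^\Phi=N$. The map $\Phi-1$ is surjective on $M$ and on $\mathcal M$. The map $h\mapsto h/\Phi(h)$ is surjective on $M^\times$ and on $\mathcal M^\times$.*

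**Proof.** On $k[\Lambda_j]$ the map $\Phi$ is bijective and Frobenius-semilinear. So $k[\Lambda_j]=k\otimes_{\mathbf F_p}N_j$, where $N_j$ is the finite local ring of invariants. Filter $\tilde F[\Lambda_j]=\tilde F\otimes N_j$ by powers of the maximal ideal of $N_j$. On the graded pieces, $\Phi$ is the $p$-th power map of $\tilde F$ tensored with the identity.

Hence both maps are surjective at level $j$, with kernels $N_j$ and $N_j^\times$. These kernels are finite, so we may pass to the limit. The assertions for $\mathcal M$ follow by successive approximation. ∎

In particular $\mathcal N/p\mathcal N\subset N$. Since $G_0$ acts trivially on $N$, we get
$$(\sigma-1)\mathcal N\subset p\mathcal N\qquad(\sigma\in G_0). \tag{5.1}$$
For $\gamma\in F$ choose $H\in M$ with $\Phi H-H=\gamma$, and put
$$\{\gamma,\sigma\}=\sigma H-H\in N\qquad(\sigma\in G_0).$$
This does not depend on $H$, and it is a continuous homomorphism in $\sigma$.

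**5.2. Expansions at a point.** Fix $P\in E(k)$. Transport $t$ to $P$ and put $z=t-1$. Embed $\tilde F$ in $k((z))^{\rm sep}$. By Lemma 4.2, the Galois group of $k((z))$ maps into $G_0$. The operators $\partial_n$ extend to $k((z))^{\rm sep}$, so (4.4) extends $\Phi$ to $k((z))^{\rm sep}[[\Lambda]]$. Elements of $M$ fixed by $G_0$ lie in
$$L=k((z))[[\Lambda]]=\varprojlim_j k[\Lambda_j]((z)) ,$$
and on this ring $\Phi$ is determined by its action on $k[[\Lambda]]$ and by $\Phi(t)=t^p[\tau]$.

Put $\nu=-\sum_{i\ge0}p^i\phi^{-i-1}(\tau)\in\Lambda$. Then $\nu\ne0$ and $\tau+\phi(\nu)=p\nu$. Set
$$S=t[\nu]-1,\qquad\epsilon=[\nu]-1\ne0 .$$
Then
$$\Phi(S)=S^p,\qquad z=[-\nu](S-\epsilon).$$
Since $\epsilon$ is nilpotent in $k[\Lambda_j]$, we have $k[\Lambda_j][[z]]=k[\Lambda_j][[S]]$, and likewise for Laurent series. So $L$ consists of the series $\sum_{n\in\mathbf Z}H_nS^{-n}$ with $H_n\in k[[\Lambda]]$ and $H_n\to0$ as $n\to+\infty$. Here $k[[\Lambda]]$ has the inverse limit topology, which is defined by ideals stable under $\Phi^{\pm1}$.

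Let $\operatorname{ord}$ denote the lowest total degree of a power series in $k[[\Lambda]]$. It is a valuation, and we extend it to the fraction field. The ideal $\{\operatorname{ord}\ge n\}$ is the closure of the $n$-th power of the augmentation ideal. In particular it is closed, and $\Phi$ preserves $\operatorname{ord}$.

**5.2.1. Lemma.** *Let $\gamma\in k[[\Lambda]][[z]][z^{-1}]$ have non-zero polar part, and let $\pi\in k[[\Lambda]][S^{-1}]$. Then $\gamma+\pi\notin(\Phi-1)L$.*

**Proof.** Write the polar part as $\sum_{i=1}^dc_i(S-\epsilon)^{-i}$. For large $n$, the coefficient of $S^{-n}$ in $\gamma+\pi$ is $Q(n)\epsilon^n$, where
$$Q(n)=\sum_{i=1}^dc_i\,\epsilon^{-i}\binom{n-1}{i-1}.$$
On positive integers, $Q$ is periodic with some period $p^e$, $e\ge1$. It is non-zero at the least $i$ with $c_i\ne0$.

Suppose that $\gamma+\pi=(\Phi-1)\sum H_nS^{-n}$. For large $n$ this gives $\Phi(H_{n/p})-H_n=Q(n)\epsilon^n$, where $H_{n/p}=0$ if $p\nmid n$. Telescoping and using $H_n\to0$, we obtain for all large $n$ prime to $p$
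$$\sum_{j\ge0}\Phi^{-j}\big(Q(np^j)\,\epsilon^{np^j}\big)=0. \tag{5.2}$$

Choose $n$ prime to $p$ such that some $Q(np^j)$ is non-zero, and let $j_0$ be the least such $j$. Adding multiples of $p^e$ to $n$ does not change the values $Q(np^j)$. The $j$-th term of (5.2) has order
$$\operatorname{ord}Q(np^j)+np^j\operatorname{ord}\epsilon .$$
Now $Q$ takes finitely many values and $\operatorname{ord}\epsilon\geq1$. So for $n$ large the term $j=j_0$ has strictly smaller order than all the others. This contradicts (5.2). ∎

**5.3. Proposition.** *(i) If $\gamma_1,\dots,\gamma_d\in F$ are $\mathbf F_p$-linearly independent modulo $k$, then the maps $\{\gamma_i,\cdot\}:G_0\to N$ are linearly independent over $N$.*

*(ii) If $\gamma\in F\setminus k$, then $\{\gamma,\cdot\}$ takes two $\mathbf F_p$-linearly independent values.*

*(iii) If $h\in M^\times$ is fixed by $G_0$ and $h/\Phi(h)\in F$, then $h/\Phi(h)\in k$.*

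**Proof.** (i) Suppose that $\sum n_i\{\gamma_i,\cdot\}=0$ with $n_i\in N$ not all zero. Then $\gamma=\sum n_i\gamma_i$ equals $\Phi H-H$ for some $H\in M$ fixed by $G_0$.

Rewrite $\gamma=\sum n'_i\gamma'_i$, where the $n'_i$ form an $\mathbf F_p$-basis of the span of the $n_i$. The $\gamma'_i$ are non-trivial $\mathbf F_p$-combinations of the $\gamma_i$, so they are non-constant. The $n'_i$ are $\Phi$-invariant, so they remain independent over $k$. Thus $\gamma$ has non-zero polar part at any pole of $\gamma'_1$. This contradicts 5.2.1.

(ii) Otherwise, by (i), $\{\gamma,\sigma\}=\chi_1(\sigma)\,n$, with $0\neq n\in N$ and a continuous character $\chi_1:G_0\to\mathbf F_p$. Work at a pole of $\gamma$. By Artin–Schreier theory there are a polynomial $\pi$ over $k$ and $\zeta_0\in k((z))^{\rm sep}$ with
$$\zeta_0^p-\zeta_0=\pi(z^{-1}),\qquad\sigma\zeta_0=\zeta_0+\chi_1(\sigma)$$
for all $\sigma$ in the Galois group of $k((z))$.

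We have $S\equiv z$ modulo the augmentation ideal. So $\zeta_0$ has a unique Hensel lift $\zeta\in k((z))^{\rm sep}[[\Lambda]]$ with $\zeta^p-\zeta=\pi(S^{-1})$. Uniqueness of Hensel lifts gives $\Phi\zeta=\zeta^p$ and $\sigma\zeta=\zeta+\chi_1(\sigma)$. If $H\in M$ and $\Phi H-H=\gamma$, then $H-n\zeta$ lies in $L$, and
$$(\Phi-1)(H-n\zeta)=\gamma-n\,\pi(S^{-1}) .$$
This contradicts 5.2.1.

(iii) Suppose that $h/\Phi(h)$ has a zero of order $d>0$, and work at this zero. Every unit of $k[\Lambda_j]((S))$ is uniquely a product $S^ih_+h_-$. Here $h_+$ is a unit of $k[\Lambda_j][[S]]$, and $h_--1\in S^{-1}k[\Lambda_j][S^{-1}]$ has nilpotent coefficients. This factorisation is compatible with products, with $\Phi$, and with change of $j$. Therefore $h_-=(1-\epsilon S^{-1})^d\,\Phi(h_-)$ in $L$.

Write $d=p^ed'$ with $p\nmid d'$, and put $\epsilon_1=\epsilon^{p^e}$. Then
$$h_-=\prod_{i\ge0}\big(1-\Phi^i(\epsilon_1)S^{-p^{i+e}}\big)^{d'} .$$
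Let $c_i$ be the coefficient of $S^{-p^{i+e}}$. We have $\Phi^{-i}(c_i)\equiv-d'\epsilon_1$ modulo the closed ideal $\{\operatorname{ord}>\operatorname{ord}\epsilon_1\}$. But $h_-\in L$ forces $\Phi^{-i}(c_i)\to0$, a contradiction. So $h/\Phi(h)$ has no zeros, and it is constant. ∎

## 6. Monodromy

**6.1. A multivalued conservation law.** If $w=0$, put $H=0$. Otherwise choose $H\in p^m\mathcal M$ with $\Phi H-H=w$. Put $X=v-H$, so that $\Phi(X)=X$.

Since $H\in\tilde A+p\tilde B$, we have $\tilde B=\tilde A\langle X\rangle$. On $\tilde B/p=\tilde F[X]$, the map $\Phi$ raises the coefficients to the $p$-th power. Consequently
$$\tilde B^\Phi=\mathbf Z_p\langle X\rangle\supset\mathcal N .$$
The group $G$ acts on $\mathbf Z_p\langle X\rangle$; this action is the monodromy of $f$. We write $\theta'$ for $d\theta/dX$. The operator $d/dX=(1-\partial_vH)^{-1}\partial_v$ preserves both $\mathcal M$ and $\mathbf Z_p\langle X\rangle$, so it preserves $\mathcal N$.

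**6.2. Vector fields.** Let $\sigma\in G_0$. Then $\sigma X-X=H-\sigma H$ lies in $\mathcal N$, so $\sigma$ acts on $\mathbf F_p[X]$ by a translation. Hence $\sigma^p\equiv1\bmod p$ on $\mathbf Z_p\langle X\rangle$, and
$$\xi_\sigma:=\lim_{n\to\infty}p^{-n}(\sigma^{p^n}-1)=p^{-1}\log(\sigma^p)$$
is a continuous derivation of $\mathbf Q_p\langle X\rangle$. Thus $\xi_\sigma(\theta)=\xi_\sigma(X)\,\theta'$.

Suppose that $\theta\in\mathbf Q_p\langle X\rangle$ satisfies $(\sigma-1)^2\theta\in p\mathcal N$. By (5.1), $(\sigma-1)^i\theta\in p^{i-1}\mathcal N$ for all $i\ge2$. The binomial expansion of $\sigma^{p^n}$ then gives $\xi_\sigma(\theta)=\sum_{i\geq1}(-1)^{i-1}(\sigma-1)^i\theta/i$, so
$$\xi_\sigma(\theta)-(\sigma-1)\theta\in p\mathcal N. \tag{6.1}$$
By (5.1) again, the hypothesis holds whenever $(\sigma-1)\theta\in\mathcal N$.

If $w\ne0$, apply this to $X_1=-p^{-m}X$. We find that $\xi_\sigma(X_1)$ lies in $\mathcal N$ and reduces to $\{\bar w_1,\sigma\}$. By 5.3(ii), there are $\sigma_1,\sigma_2\in G_0$ such that $\xi_{\sigma_1}(X)$ and $\xi_{\sigma_2}(X)$ are linearly independent over $\mathbf Q_p$. Their Wronskian $\Delta$ is a non-zero element of $\mathcal N$.

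If $w=0$, then $X=v$, and $G_0$ acts trivially on $\mathbf Q_p\langle X\rangle$.

**6.3. Proposition.** *If $b\in B$ and $\Phi(b)-b\in A$, then $b\in R$.*

**Proof.** Put $\gamma=\Phi(b)-b$. We first show that $\gamma\in\mathbf Q_pw+K$.

Suppose not. Intersect $A/R$ with the $\mathbf Q_p$-span of $\gamma$ and $w$ in $A[1/p]/K$. We obtain a saturated $\mathbf Z_p$-lattice. It has a basis $\gamma_1$ if $w=0$, and a basis $w_1,\gamma_1$ if $w\ne0$, with $\gamma_1\in A$. The reduction of this basis is $\mathbf F_p$-linearly independent modulo $k$.

Since $w=(\Phi-1)v$ and $K=(\phi-1)K$, we have $\gamma_1=(\Phi-1)b_1$ with $b_1\in\tilde B[1/p]$ fixed by $G_0$. By 5.1.1, also $\gamma_1=(\Phi-1)H_1$ with $H_1\in\mathcal M$. Put $\theta=H_1-b_1\in\mathbf Q_p\langle X\rangle$. For $\sigma\in G_0$, the element $(\sigma-1)\theta$ lies in $\mathcal N$ and reduces to $\{\bar\gamma_1,\sigma\}$.

If $w=0$, this gives $\{\bar\gamma_1,\cdot\}=0$, contrary to 5.3(i). If $w\ne0$, consider the identity
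$$\xi_\sigma(\theta)\,\xi_{\sigma_1}(X_1)=\xi_{\sigma_1}(\theta)\,\xi_\sigma(X_1).$$
By (6.1) all four factors lie in $\mathcal N$, and reduction gives
$$\{\bar w_1,\sigma_1\}\{\bar\gamma_1,\sigma\}=\{\bar\gamma_1,\sigma_1\}\{\bar w_1,\sigma\}\qquad(\sigma\in G_0).$$
As $\{\bar w_1,\sigma_1\}\ne0$, this again contradicts 5.3(i).

So $\gamma\in\mathbf Q_pw+K$. Hence
$$b=cv+c_1+\theta,\qquad c\in\mathbf Q_p,\quad c_1\in K,\quad\theta\in\mathbf Q_p\langle X\rangle ,$$
where we take $c=0$ if $w=0$.

Let $w\ne0$. Since $G_0$ fixes $\theta$, we have $\xi_{\sigma_1}(X)\theta'=0$, so $\theta$ is constant. Since $G$ fixes $b$ and $\chi\ne0$, (4.1) gives $c=0$.

Let $w=0$. Then $\theta(v+\chi(\sigma))=\theta(v)$ for all $\sigma\in G$. So $\theta-\theta(0)$ has infinitely many zeros in $\mathbf Z_p$, and it vanishes.

In both cases $b\in K\cap B=R$. ∎

**6.4. Proposition.** *If $h\in B^\times$ and $h/\Phi(h)\in A$, then $h\in R^\times$.*

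**Proof.** Put $a_1=h/\Phi(h)$; it is a unit of $A$. By 5.1.1 there is $h_*\in\mathcal M^\times$ with $h_*/\Phi(h_*)=a_1$. Then $h_*/h$ is a unit of $\mathbf Z_p\langle X\rangle$. After rescaling $h_*$, it lies in $1+p\mathbf Z_p\langle X\rangle$. Put
$$\theta=\log(h_*/h),\qquad q_\sigma=\sigma(h_*)/h_*\in\mathcal N^\times\quad(\sigma\in G_0).$$
Then $(\sigma-1)\theta=\log q_\sigma$, where the logarithms are taken in $\mathbf Z_p\langle X\rangle$.

We claim that $\log q_\sigma\in\mathcal M[1/p]$. If $w=0$, then $\log q_\sigma=0$. Let $w\ne0$. By (5.1),
$$(\sigma-1)^2\theta=\log\big(\sigma(q_\sigma)/q_\sigma\big)\in p\mathcal N .$$
So (6.1) gives
$$\xi_\sigma(X)\,\theta'-\log q_\sigma\in\mathcal N. \tag{6.2}$$
Differentiating, we get $\xi_\sigma(X)\theta''+\xi_\sigma(X)'\theta'\in\mathcal N$. Eliminating $\theta''$ between the cases $\sigma=\sigma_1$ and $\sigma=\sigma_2$ gives $\Delta\theta'\in\mathcal N$. By (6.2), $\Delta\log q_\sigma\in\mathcal N$ for all $\sigma\in G_0$.

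Thus the ideal
$$\{\beta\in\mathcal M[1/p]:\ \beta\log q_\sigma\in\mathcal M[1/p]\}$$
is non-zero. It is stable under $\partial_v$, because $\partial_v\log q_\sigma\in\mathcal M$. By 4.4.1(i) it contains $1$, which proves the claim.

For large $n$ we therefore have $q_\sigma^{p^n}=\exp(p^n\log q_\sigma)\in1+p\mathcal M$. Since $M$ is a domain of characteristic $p$, the image of $q_\sigma$ in $M$ is $1$. So the image of $h_*$ in $M$ is fixed by $G_0$, and 5.3(iii) gives $\bar a_1\in k$.

Now $\bar h\in\bar A^\times$ and $\bar h^{1-p}=\bar a_1$, so $\bar h\in k^\times$. After rescaling by a unit of $R$, we have $h\in1+pB$. Then $\Phi(\log h)-\log h\in A$, and $h$ is constant by 6.3. ∎

**6.5. End of the proof of Theorem 1.4.** By 6.3, $B^\Phi=R^\phi=\mathbf Z_p$. Together with 2.4, this proves 1) for ordinary reduction.

Suppose that (2.4) holds. Then $h/\Phi(h)=pa/\mu$ lies in $B\cap A[1/p]=A$. By 6.4, $h$ is constant, and hence so is $a=\lambda_0-\partial r_0$. By 2.2(iii), $r_0\in R$. This proves 2).

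A function (1.2) is constant only if all $\alpha_j$ vanish. So 4) for ordinary reduction is a special case of 2). The supersingular case was settled in sec. 3. ∎

**6.6. Remarks.** *a)* For ordinary reduction, every $f$ acquires over $\tilde A$ the conservation law $X$. Modulo $p^n$, the function $X$ has finitely many conjugates. Their product is a non-constant conservation law modulo $p^n$ over a suitable open part of $Y$. So assertion 1) has no analogue modulo a fixed power of $p$.

*b)* We leave one case undecided. Let $E$ have supersingular reduction, and let $r_0\in\mathcal O(Y)$ be a non-constant algebraic function which passes the test 3.2. Can $f$ be Hamiltonian? The functions in 3.4 are constructed as $p$-adic limits, and we do not claim that any of them is algebraic. By 3.3, this question does not affect Painlevé VI. If $E$ and $r_0$ are defined over a number field, it concerns only finitely many places, since the orders of the poles of $\bar r_0$ stay bounded as $p$ varies.
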